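\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\as}{\dim^\theta_{\mathrm{A}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Projections and the Assouad spectrum]{The sharp substitute for Marstrand's projection theorem for the Assouad spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
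Falconer, Fraser and K\"aenm\"aki showed that the Assouad spectrum of the orthogonal projections of an unbounded planar set need not be almost surely constant, and asked whether Marstrand's theorem survives for bounded sets. We show that it does not, and determine exactly what replaces it. A measurable function of the direction is, almost everywhere, the Assouad spectrum at $\theta$ of the projections of a compact planar set if and only if its essential supremum and infimum satisfy one explicit inequality. The underlying upper bound holds in all dimensions, and there are compact sets which attain it for all $\theta$ at once on a set of directions of positive measure. We also characterise, with no exceptional directions, the functions which arise as the quasi-Assouad dimension of the projections of a compact planar set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

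\subsection{The Assouad spectrum}

The Assouad spectrum of Fraser and Yu \cite{FY18} measures how large a set can appear at scale $r$ inside a ball of radius $r^\theta$. Let $N_r(E)$ be the least number of closed balls of radius $r$ which cover a non-empty bounded set $E\subset\R^d$, and write
\[
N(E;R,r) \ = \ \sup_{x\in\R^d}N_r\big(E\cap B(x,R)\big),\qquad
\varphi_E(\theta) \ = \ \limsup_{r\downarrow0}\frac{\log N(E;r^\theta,r)}{-\log r}
\]
for $\theta\in[0,1]$. The \emph{upper box dimension}, the \emph{Assouad spectrum} at $\theta\in(0,1)$ and the \emph{quasi-Assouad dimension} of $E$ are
\[
\ubd E \ = \ \varphi_E(0),\qquad \as E \ = \ \frac{\varphi_E(\theta)}{1-\theta},\qquad \qad E \ = \ \lim_{\theta\uparrow1}\as E \ = \ \sup_{0<\theta<1}\as E.
\]
The last notion is due to L\"u and Xi \cite{LX16}, and these two formulae for it come from \cite{FHHTY19}. We refer to \cite{Fr21} for background.

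The value $\varphi_E(\theta)$ does not change if $r$ is restricted to powers of $2$ or if the radii are multiplied by constants. It is bi-Lipschitz invariant, and $\varphi_{E\cup F}=\max\{\varphi_E,\varphi_F\}$. Covering in two steps gives $N(E;r^u,r)\le N(E;r^u,r^v)N(E;r^v,r)$, and hence
\begin{equation}\label{eq:sub}
0 \ \le \ \varphi_E(u)-\varphi_E(v) \ \le \ v\,\varphi_E(u/v),\qquad 0\le u<v\le1.
\end{equation}
Rutar \cite{R24} proved the converse: every $d$-Lipschitz function on $[0,1]$ which vanishes at $1$ and satisfies \eqref{eq:sub} is $\varphi_E$ for some compact $E\subset\R^d$. It follows from \eqref{eq:sub} that $\varphi_E$ is non-increasing and Lipschitz with constant $\qad E$, and that
\begin{equation}\label{eq:iterate}
\varphi_E(0) \ \le \ \as E,\qquad \varphi_E(\theta^j) \ \le \ (1-\theta^j)\as E,\qquad j=1,2,\dots.
\end{equation}
Using the definition of $\varphi_E$ on a fine finite grid of parameters, we also get for every $\eps>0$ that
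\begin{equation}\label{eq:qa}
N(E;R,r) \ \le \ C_{E,\eps}\, r^{-\eps}(R/r)^{\qad E},\qquad 0<r\le 1,\quad R\ge r.
\end{equation}

\subsection{Dimensions of orthogonal projections}

Let $G(d,k)$ be the space of $k$-dimensional subspaces of $\R^d$, where $1\le k<d$, and let $P_V$ be the orthogonal projection onto $V\in G(d,k)$. Almost sure statements refer to the rotation invariant probability measure $\gamma=\gamma_{d,k}$. The theorem of Marstrand \cite{M54} and Mattila \cite{M75} says that almost all projections of a Borel set $X$ have the same Hausdorff dimension, namely $\min\{k,\dim_{\mathrm H}X\}$. The box and packing dimensions of the projections of a compact set are also almost surely constant \cite{FH97,H01}. The Assouad dimension behaves differently. Fraser and Orponen \cite{FO17} showed that it need not be almost surely constant, and Fraser and K\"aenm\"aki \cite{FK20} realised every upper semicontinuous function $G(2,1)\to[0,1]$ as the Assouad dimension of the projections of a compact set.

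The corresponding problem for the quasi-Assouad dimension and the Assouad spectrum is raised, for example, in \cite{GH21} and \cite[Section 3.4]{F26}. The closest earlier work is by Falconer, Fraser and K\"aenm\"aki \cite{FFK26}. They constructed \emph{unbounded} planar sets for which almost sure constancy fails, and gave almost sure lower bounds in terms of capacities. They also proved that bounded sets $X\subset\R^2$ satisfy
\begin{equation}\label{eq:ffk}
\as P_VX \ \le \ \frac12\biggl(\frac{\ubd X}{1-\theta}+\as X\biggr)
\end{equation}
for almost all $V$, so that the behaviour of their examples is impossible for bounded sets. They asked whether bounded planar sets obey a Marstrand theorem for the Assouad spectrum \cite[Question 2.12]{FFK26}. We answer this in the negative, and describe all the ways in which the theorem can fail.

\section{Main results}

\subsection{The Assouad spectrum of projections of bounded planar sets}

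For $\theta\in(0,1)$ and $s\in[0,1]$, define
\begin{equation}\label{eq:Phi}
\Phi_\theta(s) \ = \ \frac1{1-\theta}\,\inf_{j\ge1}\,\max\biggl\{s(1-\theta^j),\ s-\frac{\theta-(1-s)\theta^j}{2}\biggr\},
\end{equation}
where $j$ runs over the integers. Our main result is the following classification.

\begin{thm}\label{thm:main}
Let $\theta\in(0,1)$ and let $f\colon G(2,1)\to[0,1]$ be measurable. There is a non-empty bounded set $X\subset\R^2$ with $\as P_VX=f(V)$ for almost all $V\in G(2,1)$ if and only if
\begin{equation}\label{eq:main}
\esssup f \ \le \ \Phi_\theta(\essinf f).
\end{equation}
In this case $X$ can be chosen compact, with $\ubd X=\as X=\essinf f$.
\end{thm}

Necessity is proved in Section \ref{sec:upper} and sufficiency in Section \ref{sec:sharp}. Comparing the terms in \eqref{eq:Phi} gives
\[
\Phi_\theta(s) \ \ge \ s\,\min\biggl\{\frac{2-\theta}{2-2\theta},\ 1+\theta\biggr\},
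\]
with equality whenever $s\le(1-\theta)/\theta$, and in particular for all $s$ if $\theta\le\frac12$. Thus $\Phi_\theta(s)>s$ for $s>0$, and Marstrand's theorem fails for compact sets at every $\theta$. On the other hand, a bound for the spectrum on any set of directions of positive measure controls it in almost every direction. At $\theta=\frac12$, for example, the attainable functions are precisely those with $\esssup f\le\frac32\essinf f$.

\subsection{Sharp almost sure upper bounds in all dimensions}

Fix $1\le k<d$. Given a continuous non-increasing function $\psi\colon[0,1]\to[0,\infty)$ and $\theta\in[0,1]$, let $u(\theta)$ be the unique $u\in[0,\theta]$ such that
\[
\psi(0)-\psi(u) \ = \ k(\theta-u),
\]
and put $\psi^*(\theta)=\min\{k(1-\theta),\psi(u(\theta))\}$. The functions $u(\cdot)$ and $\psi^*$ are well defined and continuous, because $u\mapsto ku-\psi(u)$ is continuous and strictly increasing.

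\begin{thm}\label{thm:upper}
Let $X\subset\R^d$ be non-empty and bounded. Suppose that either
\begin{itemize}
\item[(a)] $\psi(\theta)=\essinf_{V\in G(d,k)}\varphi_{P_VX}(\theta)$ for all $\theta\in[0,1]$, or
\item[(b)] $\psi=\varphi_X$ and $\qad X\le k$.
\end{itemize}
Then, for almost all $V\in G(d,k)$ and all $0\le u\le\theta<1$,
\begin{equation}\label{eq:upper}
\varphi_{P_VX}(\theta) \ \le \ \max\biggl\{\psi(u),\ \frac{\psi(0)+\psi(u)-k(\theta-u)}2\biggr\}.
\end{equation}
In particular, $\varphi_{P_VX}\le\psi^*$ for almost all $V$.
\end{thm}

See Section \ref{sec:upper} for the proof. The next result shows that both versions of the bound are optimal, in every dimension and at every $\theta$, whenever $\psi$ comes from a subset of the line.

\begin{thm}\label{thm:sharp}
Let $1\le k<d$ and let $\psi=\varphi_F$, where $F\subset\R$ is non-empty and compact. There are a compact set $X\subset\R^d$ with $\varphi_X=\psi$ and a measurable set $B\subset G(d,k)$ with $0<\gamma(B)<1$ such that
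\begin{enumerate}
\item $\varphi_{P_VX}=\psi^*$ for almost all $V\in B$,
\item $\varphi_{P_VX}=\psi$ for almost all $V\notin B$.
\end{enumerate}
If $d=k+1$, then the measurable set $B$ can be prescribed.
\end{thm}

In terms of the two endpoint dimensions, these results take the following form.

\begin{cor}\label{cor:bq}
Let $X\subset\R^d$ be non-empty and bounded, with $\ubd X=b$ and $\qad X=q\le k$. Then, for almost all $V\in G(d,k)$ and all $\theta\in(0,1)$,
\[
\as P_VX \ \le \ \min\biggl\{k,\ \frac b{1-\theta},\ \frac q{k+q}\biggl(k+\frac b{1-\theta}\biggr)\biggr\}.
\]
For all $0<b\le q\le1$ there is a compact set with these dimensions for which equality holds for all $\theta$ on a set of $V$ of positive measure.
\end{cor}

See Section \ref{sec:sharp} for the proofs. To compare with \eqref{eq:ffk}, take a planar set with $b=q=s\in(0,1)$. Then \eqref{eq:ffk} allows the spectrum to increase by $\frac s2\cdot\frac\theta{1-\theta}$, whereas the largest possible increase is $\frac{s^2}{1+s}\cdot\frac\theta{1-\theta}$, until the value $1$ is reached.

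If $F$ is Ahlfors regular of dimension $s\in(0,1)$, then Theorem \ref{thm:sharp} gives, for any $1\le k<d$, one compact set for which Marstrand's theorem fails at every $\theta\in(0,1)$. For this set $\qad P_VX$ takes each of the values $s$ and $k$ with positive probability.

\subsection{The quasi-Assouad dimension of projections}

For the quasi-Assouad dimension we can classify the projections in every direction. Recall that a $G_{\delta\sigma}$ set is a countable union of $G_\delta$ sets.

\begin{thm}\label{thm:qa}
Let $f\colon G(2,1)\to[0,1]$. There is a non-empty compact set $X\subset\R^2$ with $\qad P_VX=f(V)$ for all $V\in G(2,1)$ if and only if one of the following holds:
\begin{enumerate}
\item $\inf f>0$ and $\{V:f(V)>t\}$ is a $G_{\delta\sigma}$ set for every $t$,
\item $f$ vanishes at some $V_0$ and is constant on $G(2,1)\setminus\{V_0\}$.
\end{enumerate}
\end{thm}

See Section \ref{sec:qa} for the proof. Every measurable set differs from a $G_\delta$ set by a null set. Hence a measurable function is attainable almost everywhere if and only if it vanishes almost everywhere or has positive essential infimum.

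The proof of Theorem \ref{thm:upper} also shows that the quasi-Assouad dimension does not typically drop. For bounded sets this improves the lower bound $q/(1+(\frac1k-\frac1d)q)$, $q=\qad X$, of \cite[Corollary 2.3]{FFK26}. A related result for box dimensions is in \cite{FFS21}.

\begin{prop}\label{prop:lower}
If $X\subset\R^d$ is non-empty and bounded, then $\qad P_VX\ge\min\{k,\qad X\}$ for almost all $V\in G(d,k)$.
\end{prop}

See Section \ref{sec:upper} for the proof. Our two classifications are planar. For projections onto lines in $\R^d$, the proofs show that \eqref{eq:main} still describes exactly the possible pairs $(\essinf f,\esssup f)$. For $k\ge2$, Theorem \ref{thm:sharp} covers only $1$-Lipschitz functions $\psi$, and we have not settled the following.

\begin{ques}
What is the optimal replacement for $\Phi_\theta$ when $2\le k<d$?
\end{ques}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ whose dependence is specified in each section, and $A\approx B$ if $A\lesssim B\lesssim A$.

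\section{Counting distant pairs in tubes: proof of Theorem \ref{thm:upper}}\label{sec:upper}

We first replace $X$, at a given scale, by a finite subset which is at most $k$-dimensional in the sense of Katz and Tao \cite{KT01}, but which still controls every projection of $X$. This is a discrete form of Frostman's lemma; compare \cite{FaO14}. Kaufman's energy method \cite{K68} bounds the size of this subset in balls. A tube which contains more points than any ball of radius $r^u$ must then contain many distant pairs, and such pairs are rare in most directions. Discarding close pairs in this way is a simple case of Wolff's two-ends idea \cite{W95}.

We may assume that $X\subset[0,1)^d$. Throughout this section $r=2^{-n}$. Implied constants may depend on $X$, $d$ and the fixed exponents, but not on scales, centres or directions. We use the estimate
\begin{equation}\label{eq:trans}
\gamma\{V:|P_Vz|\le\delta\} \ \lesssim \ (\delta/|z|)^k,\qquad z\ne0,\quad\delta>0,
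\end{equation}
from \cite[Lemma 3.11]{M95}.

\subsection{Measurability}\label{sec:meas}

Fix $\theta\in[0,1)$. Let $M_n(V)$ be the largest number of points $x_i\in X$ such that $r<|P_V(x_i-x_j)|<r^\theta$ whenever $i\ne j$. Then $M_n(V)\approx N(P_VX;r^\theta,r)$, and $M_n$ is lower semicontinuous because the inequalities are strict. Therefore
\[
\{V:\varphi_{P_VX}(\theta)\ge t\} \ = \ \bigcap_{m\ge1}\bigcup_{n\ge m}\{V:M_n(V)>2^{(t-1/m)n}\}
\]
is a $G_\delta$ set for every $t$.

\subsection{A finite model for the set}

Let $Y=Y_n$ be a subset of $X$ which is maximal with respect to inclusion subject to
\begin{equation}\label{eq:KT}
\#(Y\cap Q) \ \le \ (\ell(Q)/r)^k
\end{equation}
for all half-open dyadic cubes $Q$ of side length $\ell(Q)\in[r,1]$. Call such a cube \emph{saturated} if equality holds. Every $x\in X$ lies in a saturated cube. Indeed, if $x\in Y$ we take the cube of side $r$. Otherwise $Y\cup\{x\}$ violates \eqref{eq:KT} for some $Q\ni x$, and this cube is saturated since the right-hand side is an integer. Thus the family $\mathcal Q$ of maximal saturated cubes is a disjoint cover of $X$.

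\begin{lma}\label{lma:balls}
Let $\psi$ be as in Theorem \ref{thm:upper}, and let $u\in[0,1)$ and $a>\psi(u)$. For all large $n$,
\begin{equation}\label{eq:balls}
\#(Y\cap B(x,\lambda)) \ \le \ (\lambda/r^u)^k\,r^{-a},\qquad x\in\R^d,\quad\lambda\ge r^u.
\end{equation}
Moreover, if $u\le\theta<1$ and $\psi(u)<k(1-\theta)$, then for all large $n$ every saturated cube has side length less than $r^\theta$.
\end{lma}

\begin{proof}
Fix $a'\in(\psi(u),a)$ and let $Y'=Y\cap B(x,\lambda)$. In case (b), since $Y$ has at most one point in each dyadic cube of side $r$, \eqref{eq:qa} gives
\[
\#Y' \ \lesssim \ N(X;\lambda,r^u)\,N(X;r^u,r) \ \lesssim \ r^{-\eps}(\lambda/r^u)^kr^{-a'}.
\]
Taking $\eps<a-a'$ proves \eqref{eq:balls}.

In case (a), we have $\varphi_{P_VX}(u)<a'$ on a set of positive measure. Hence there is a measurable set $A$ with $\gamma(A)>0$ such that $N(P_VX;r^u,r)\lesssim r^{-a'}$, uniformly in $V\in A$ and $n$. Since $V$ is $k$-dimensional, it follows that
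\[
N_r(P_VY') \ \lesssim \ (\lambda/r^u)^kr^{-a'},\qquad V\in A.
\]
Let $H(V)$ be the number of pairs $(y,z)\in Y'\times Y'$ with $|P_V(y-z)|\le2r$. By \eqref{eq:KT}, a ball of radius $2^ir$ contains $\lesssim2^{ik}$ points of $Y$. Summing \eqref{eq:trans} over the $\lesssim n$ dyadic annuli around each $y$ gives $\int H\,\mathrm d\gamma\lesssim n\#Y'$. So $H(V)\lesssim n\#Y'$ for some $V\in A$. The Cauchy--Schwarz inequality gives $(\#Y')^2\le N_r(P_VY')H(V)$. Hence $\#Y'\lesssim n(\lambda/r^u)^kr^{-a'}$, which proves \eqref{eq:balls}.

For the last claim choose $a<k(1-\theta)$. If a saturated cube has side $\lambda\ge r^\theta$, then
\[
(\lambda/r)^k \ \lesssim \ \max\{1,\lambda/r^u\}^kr^{-a} \ \le \ (\lambda/r^\theta)^kr^{-a}.
\]
This says that $r^{-k(1-\theta)}\lesssim r^{-a}$, which is false for large $n$.
\end{proof}

\subsection{The upper bound}

We now prove Theorem \ref{thm:upper}. In both cases $\psi$ is non-increasing and $k$-Lipschitz. Both sides of \eqref{eq:upper} are therefore continuous in $(u,\theta)$, and it suffices to prove it almost surely for one fixed pair. Since $\varphi_{P_VX}(\theta)\le k(1-\theta)$, we may assume that $\psi(u)<k(1-\theta)$. Fix
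\[
a>\psi(u),\qquad b>\psi(0),\qquad T>\max\bigl\{a,\tfrac12(a+b-k(\theta-u))\bigr\},
\]
and write $R=r^\theta$ and $\rho=r^u$. Let $n$ be large. Lemma \ref{lma:balls}, with $(0,b)$ in place of $(u,a)$, gives $\#Y\lesssim r^{-b}$.

Let $J\subset V$ be a ball of radius $R$, and let $J'$ be the concentric ball of radius $(1+\sqrt d)R$. By Lemma \ref{lma:balls}, each $Q\in\mathcal Q$ which meets $P_V^{-1}J$ is contained in $P_V^{-1}J'$. Also $N_r(P_VQ)\lesssim(\ell(Q)/r)^k=\#(Y\cap Q)$. Summing over these cubes, we obtain
\begin{equation}\label{eq:tube}
N_r(P_VX\cap J) \ \lesssim \ \#(Y\cap P_V^{-1}J').
\end{equation}

Next let
\[
H_n(V) \ = \ \#\{(y,z)\in Y\times Y:|y-z|>\rho,\ |P_V(y-z)|\le2(1+\sqrt d)R\}.
\]
By \eqref{eq:trans} and \eqref{eq:balls},
\[
\int H_n\,\mathrm d\gamma \ \lesssim \ \sum_{y\in Y}\ \sum_{i\ge0,\ 2^i\rho\le\sqrt d}\#\big(Y\cap B(y,2^{i+1}\rho)\big)\biggl(\frac R{2^i\rho}\biggr)^k \ \lesssim \ n\,r^{-a-b+k(\theta-u)}.
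\]
By the choice of $T$, the series $\sum_n2^{-2Tn}\int H_n\,\mathrm d\gamma$ converges. Thus, for almost every $V$, we have $H_n(V)\le r^{-2T}$ for all large $n$.

Fix such $V$ and $n$, take any $J$, and let $M=\#(Y\cap P_V^{-1}J')$. By \eqref{eq:balls}, at most $r^{-a}$ points of $Y$ lie within distance $\rho$ of a given point. Hence $M(M-r^{-a})\le H_n(V)\le r^{-2T}$, and so $M\le2r^{-T}$. Now \eqref{eq:tube} gives $\varphi_{P_VX}(\theta)\le T$. Letting $a$, $b$ and $T$ decrease to their infima along sequences proves \eqref{eq:upper}. The two terms of the maximum agree when $u=u(\theta)$, which gives the last assertion of the theorem. \qed

\subsection{Two consequences}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Let $k=1$, let $s=\essinf_V\as P_VX$, and take $\psi$ as in case (a). Applying \eqref{eq:iterate} to the sets $P_VX$ gives $\psi(0)\le s$ and $\psi(\theta^j)\le s(1-\theta^j)$. By \eqref{eq:upper} with $u=\theta^j$, almost every $V$ satisfies
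\[
(1-\theta)\as P_VX \ \le \ \max\biggl\{s(1-\theta^j),\ \frac{s+s(1-\theta^j)-\theta+\theta^j}2\biggr\}
\]
for all $j\ge1$. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $s<k$ and that $\qad P_VX\le s$ on a set of positive measure. It suffices to show that $\qad X\le s$. The function in case (a) satisfies $\psi(u)\le s(1-u)$ for all $u$. Fix $0<\theta<u<1$. By Lemma \ref{lma:balls}, for large $n$ each $Q\in\mathcal Q$ has side less than $r^u$, and so $N_r(Q)\lesssim r^{-d(1-u)}$. Each of these cubes contains a point of $Y$, and therefore
\[
N_r(X\cap B(x,r^\theta)) \ \lesssim \ r^{-d(1-u)}\,\#\big(Y\cap B(x,(1+\sqrt d)r^\theta)\big).
\]
By \eqref{eq:balls} at the parameter $\theta$, we get $\varphi_X(\theta)\le d(1-u)+s(1-\theta)$. Let $u\uparrow1$, and then divide by $1-\theta$ and let $\theta\uparrow1$.
\end{proof}

\section{Compact sets with large projections in prescribed directions}\label{sec:construction}

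As in \cite{FK20,FFK26}, our sets are made of thin finite pieces, called bricks in \cite{FFK26}, which become concentrated when projected along their long side. To reach the optimal bound within a bounded set, we use essentially as few bricks as the preceding proof permits. A brick of length $r^u$ and width $r^\theta$ then has to serve all directions within an angle $r^{\theta-u}$ of its own. Random displacements ensure that its points remain distinguishable at scale $r$ in most of these directions.

We work in $\R^{k+1}$, and implied constants depend only on $k$. Fix a unit vector $e$. On $G=G(k+1,k)$ we use the metric $\dist(V,W)=\|P_V-P_W\|$, which equals $|P_V\nn|$ if $\nn$ is a unit normal of $W$. For $0<\delta\le1$, every subset of $G$ has a $\delta$-dense subset with $\lesssim\delta^{-k}$ elements.

Call $g\colon[0,\infty)\to[0,1]$ \emph{admissible} if it is non-decreasing, $1$-Lipschitz and constant on $[1,\infty)$, and $g(v)\le vg(1)$ for all $v$. For such $g$ and $\vartheta,u\in[0,1)$, write
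\[
\bar g(\vartheta) \ = \ \sup_{v>0}\frac{g(v)-g(\vartheta v)}v,\qquad h(u) \ = \ g(1)-g(u).
\]
Considering $v\le1$ and $v\ge1$ separately, we see that
\begin{equation}\label{eq:gh}
g(v)-g(u) \ \le \ v\,h(u),\qquad v>0.
\end{equation}

\begin{prop}\label{prop:construction}
Let $g$ be admissible. For each $i$ in a countable index set, let $B_i\subset G$ be measurable and let $0<u_i\le\theta_i<1$ satisfy $g(u_i)>k(\theta_i-u_i)$. Then there is a non-empty compact set $X_0\subset\R^{k+1}$ with $\varphi_{X_0}\le\bar g$ on $[0,1)$ such that, for almost all $V\in G$,
\begin{enumerate}
\item $\varphi_{P_VX_0}(\theta_i)\ge\min\{h(u_i),k(1-\theta_i)\}$ whenever $V\in B_i$,
\item $\varphi_{P_VX_0}(\vartheta)\le\sup\big(\{\bar g(\vartheta)\}\cup\{h(u_i):V\in B_i\}\big)$ for all $\vartheta\in[0,1)$.
\end{enumerate}
\end{prop}

The set $X_0$ will be a union of finite blocks which accumulate at the origin. The following lemma lets us estimate the blocks one at a time.

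\begin{lma}\label{lma:glue}
Let $Z_m\subset B(0,\lambda_m)$ be finite sets, where $0<\lambda_m\le2^{-m}$. Then $E=\{0\}\cup\bigcup_mZ_m$ is compact. Let $\vartheta\in[0,1)$ and $a\ge0$, and suppose that, for all large $m$,
\[
N(Z_m;\rho^\vartheta,\rho) \ \le \ \lambda_m^{-1/m}\rho^{-a}\qquad\text{for all }\rho=2^{-j}<\lambda_m.
\]
Then $\varphi_E(\vartheta)\le a$.
\end{lma}

\begin{proof}
Compactness is clear. The blocks with $\lambda_m\le\rho$ lie in $B(0,\rho)$, and there are at most $\log_2(1/\rho)$ others. For every large $m_0$, this gives
\[
N(E;\rho^\vartheta,\rho) \ \le \ 1+\sum_{m<m_0}\#Z_m+\log_2(1/\rho)\,\rho^{-a-1/m_0}.
\]
Hence $\varphi_E(\vartheta)\le a+1/m_0$.
\end{proof}

\subsection{Construction of a block}

Fix $0<u\le\theta<1$ with $g(u)>k(\theta-u)$, a non-empty compact set $K\subset G$, and a positive integer $p$. For large $n$ put
\[
n_u=\lceil un\rceil,\qquad n_\theta=\lceil\theta n\rceil,\qquad r=2^{-n},\qquad R=2^{-n_\theta}\approx r^\theta.
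\]
We encode $g$ by a set of binary digits, in the spirit of the Moran constructions in \cite{R24}. Let
\[
D \ = \ \bigl\{j\in\{p+1,\dots,n\}:\lfloor ng(j/n)\rfloor>\lfloor ng((j-1)/n)\rfloor\bigr\},
\]
and write $D(i,j)=\#(D\cap(i,j])$. Since $g$ is $1$-Lipschitz, $\lfloor ng(j/n)\rfloor$ increases in steps of at most $1$. Therefore
\begin{equation}\label{eq:D}
\begin{aligned}
D(i,j) \ &\le \ n\big(g(j/n)-g(i/n)\big)+1&&\text{for integers }0\le i\le j,\\
D(i,j) \ &\ge \ n\big(g(j/n)-g(i/n)\big)-1&&\text{for integers }p\le i\le j.
\end{aligned}
\end{equation}
Let $\mathcal A$, $\mathcal B$ and $\mathcal C$ be the sets of sums $\sum_j\omega_j2^{-j}$ with $\omega_j\in\{0,1\}$, where $j$ runs over $D\cap(p,n_u]$, $D\cap(n_u,n_\theta]$ and $D\cap(n_\theta,n]$, respectively. An empty sum is $0$.

By \eqref{eq:D}, $\#\mathcal A\ge2^{ng(u)-p-1}$. On the other hand, $K$ has a $2^{n_u-n_\theta}$-dense subset with $\lesssim2^{k(\theta-u)n}$ elements. Since $g(u)>k(\theta-u)$, for large $n$ we can choose a $2^{n_u-n_\theta}$-dense family $(W_a)_{a\in\mathcal A}$ in $K$. Let $\nn_a$ be a unit normal of $W_a$. Given vectors $\tau_{a,b}\in B(0,R)$, to be chosen later, define
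\[
z(a,b,c) \ = \ ae+b\nn_a+\tau_{a,b}+ce,\qquad (a,b,c)\in\mathcal A\times\mathcal B\times\mathcal C.
\]
The points with a given $a$ form a \emph{brick} $Z^a$, and the \emph{block} is $Z=\bigcup_aZ^a\subset B(0,2^{2-p})$.

\subsection{Upper bounds for a block}

Let $P$ be the identity or one of the projections $P_V$, and suppose that $|Pe|\ge\sigma$, where $0<\sigma\le1$. We claim that there is $C_0=C_0(k)$ such that, for all choices of the $\tau_{a,b}$, all $\vartheta\in[0,1)$ and all $\rho=2^{-j}<1$,
\begin{align}
N(PZ;\rho^\vartheta,\rho) \ &\le \ C_0\sigma^{-3}\rho^{-\max\{\bar g(\vartheta),h(u)\}},\label{eq:all}\\
N(PZ;\rho^\vartheta,\rho) \ &\le \ C_0\sigma^{-3}\rho^{-\bar g(\vartheta)}\qquad\text{if $|P\nn_a|\ge\sigma$ for all $a\in\mathcal A$}.\label{eq:tame}
\end{align}

Identify $(a,b,c)$ with its word $\omega\in\{0,1\}^D$, and call the restriction of $\omega$ to $D\cap[1,i]$ its \emph{$i$-prefix}. Write $[x]_i$ for the truncation of $x$ after $i$ binary places. Then
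\[
z(a,b,c) \ = \ O(2^{-i})+\begin{cases}[a]_i\,e&\text{if }i\le n_u,\\ ae+[b]_i\,\nn_a&\text{if }n_u<i\le n_\theta,\\ ae+b\nn_a+\tau_{a,b}+[c]_i\,e&\text{if }i>n_\theta.\end{cases}
\]
In particular, words with a common $j$-prefix give points at distance $\lesssim2^{-j}$.

Let $J$ be a ball of radius $2^{-i}$. We count the $i$-prefixes of words with $Pz\in J$, using that the truncations are multiples of $2^{-i}$. If $i\le n_u$, the first line shows that there are $\lesssim\sigma^{-1}$ of them. Now suppose that $|P\nn_a|\ge\sigma$ for all $a$. If $n_u<i\le n_\theta$, the count at level $n_u$ leaves $\lesssim\sigma^{-1}$ values of $a$, and for each of these the second line leaves $\lesssim\sigma^{-1}$ values of $[b]_i$. If $i>n_\theta$, the count at level $n_\theta$ leaves $\lesssim\sigma^{-2}$ pairs $(a,b)$, and for each the third line leaves $\lesssim\sigma^{-1}$ values of $[c]_i$.

An $i$-prefix has $2^{D(i,j)}$ extensions to a $j$-prefix. Thus, for $i\le j$,
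\[
N(PZ;2^{-i},2^{-j}) \ \lesssim \ \sigma^{-3}2^{D(i,j)},
\]
provided that $i\le n_u$ or that $|P\nn_a|\ge\sigma$ for all $a$. Take $i=\lfloor\vartheta j\rfloor$. Then $D(i,j)\le j\bar g(\vartheta)+2$ by \eqref{eq:D}. This proves \eqref{eq:tame}, and also \eqref{eq:all} when $i\le n_u$. If $i>n_u$, we enlarge the ball to radius $2^{-n_u}$ and use $D(n_u,j)\le jh(u)+1$, which follows from \eqref{eq:D} and \eqref{eq:gh}. This completes the proof of \eqref{eq:all}.

\subsection{Lower bound for a block}

Suppose that $|P_Ve|\ge\sigma$ for all $V\in K$, and put $T=\min\{h(u),k(1-\theta)\}$. We show that the $\tau_{a,b}$ can be chosen so that
\begin{equation}\label{eq:low}
N(P_VZ;r^\theta,r) \ \gtrsim \ \sigma n^{-1}r^{-T}
\end{equation}
for all $V\in K$ outside a set of measure at most $1/n$.

For $V\in K$, let $a=a(V)$ be the least element of $\mathcal A$ with $\dist(V,W_a)\le2^{n_u-n_\theta}$. Then $|bP_V\nn_a|\le R$ for all $b\in\mathcal B$, so $P_VZ^a$ lies in a ball of radius $3R$. Let $M=\#\mathcal B\,\#\mathcal C$. By \eqref{eq:D}, $M\gtrsim r^{-h(u)}$. Let $H(V)$ be the number of quadruples $(b,c,b',c')$ with
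\[
|P_Vz(a,b,c)-P_Vz(a,b',c')| \ \le \ 2r.
\]
Since $\mathcal C$ is $r$-separated, $\lesssim\sigma^{-1}M$ of these have $b=b'$.

Choose the $\tau_{a,b}$ independently and uniformly in $B(0,R)$. The vector $P_V\tau_{a,b}$ has density $\lesssim R^{-k}$ on $V$. Hence a quadruple with $b\ne b'$ is counted with probability $\lesssim(r/R)^k$, and
\[
\mathbb E\,H(V) \ \lesssim \ \sigma^{-1}M+M^2(r/R)^k \ \lesssim \ \sigma^{-1}M^2r^T.
\]
By Fubini's theorem we can fix the $\tau_{a,b}$ so that $\int_KH\,\mathrm d\gamma\lesssim\sigma^{-1}M^2r^T$. By Markov's inequality, $H(V)\lesssim n\sigma^{-1}M^2r^T$ outside a subset of $K$ of measure at most $1/n$. The Cauchy--Schwarz inequality gives $N_r(P_VZ^a)\ge M^2/H(V)$, and \eqref{eq:low} follows.

\subsection{Assembling the blocks}

We now prove Proposition \ref{prop:construction}. Discard the indices with $\gamma(B_i)=0$; if none remain, take $X_0=\{0\}$. Let $i(1),i(2),\dots$ list every remaining index infinitely often. For each $m$, make the following choices in order.
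\begin{itemize}
\item Choose a non-empty compact $K_m\subset B_{i(m)}\setminus\{e^\perp\}$ with $\gamma(B_{i(m)}\setminus K_m)\le2^{-m}$.
\item Choose $0<\sigma_m\le1/m$ such that $|P_Ve|\ge\sigma_m$ on $K_m$ and
\[
\gamma\{V:0<\dist(V,K_m)<\sigma_m\} \ \le \ 2^{-m}.
\]
\item Choose $p_m$ such that $\lambda_m=2^{2-p_m}$ satisfies $\lambda_m\le2^{-m}$ and $C_0\sigma_m^{-3}\le\lambda_m^{-1/m}$.
\item Construct a block $Z_m$ satisfying \eqref{eq:low} from $u_{i(m)}$, $\theta_{i(m)}$, $K_m$, $p_m$ and $\sigma_m$. Take $n\ge2^m$ so large that the lower bound in \eqref{eq:low}, including its constant, is at least $r^{-T+1/m}$.
\end{itemize}
Let $X_0=\{0\}\cup\bigcup_mZ_m$. Lemma \ref{lma:glue} and \eqref{eq:tame}, with $P$ the identity, show that $X_0$ is compact and $\varphi_{X_0}\le\bar g$.

By the Borel--Cantelli lemma, almost every $V$ has the following properties for all large $m$. First, $|P_Ve|\ge\sigma_m$. Second, if $V\in B_{i(m)}$, then $V\in K_m$ and $P_VZ_m$ satisfies \eqref{eq:low} as well as \eqref{eq:all}. Third, if $V\notin B_{i(m)}$, then $\dist(V,K_m)\ge\sigma_m$, and so $P_VZ_m$ satisfies \eqref{eq:tame}. Since every index occurs infinitely often, the lower bounds give (1). The upper bounds and Lemma \ref{lma:glue}, applied to the sets $P_VZ_m$, give (2). \qed

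\section{Realising the extremal spectra: proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:sharp}

Both theorems follow from Proposition \ref{prop:construction} with a suitable choice of $g$. For the first, we place all the branching allowed in each interval $[\theta^{j+1},\theta^j]$ at its right end.

\subsection{Prescribing the spectrum at one parameter}

We prove sufficiency in Theorem \ref{thm:main}. Let $f$ satisfy \eqref{eq:main} and put $s=\essinf f$. If $s=0$, then $f=0$ almost everywhere and a single point will do. Assume that $s>0$. Define $g(0)=0$, $g(v)=s$ for $v\ge1$, and
\[
g(v) \ = \ \max\{s\theta^{j+1},\ v-(1-s)\theta^j\},\qquad v\in[\theta^{j+1},\theta^j],\quad j\ge0.
\]
Then $g(\theta^j)=s\theta^j$, and on each of these intervals $g$ is first constant and then has slope $1$. Hence $g(v)\le sv$, and $g$ is admissible. For $v\le1$ we have $g(\theta v)=\theta g(v)$, and for $v\ge1$ we have $g(v)-g(\theta v)\le s-s\theta$. Therefore
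\[
\bar g(\theta) \ = \ h(\theta) \ = \ (1-\theta)s.
\]

Let $u_*\in(0,\theta)$ be the solution of $g(u_*)=\theta-u_*$. We claim that
\begin{equation}\label{eq:reach}
(1-\theta)\Phi_\theta(s) \ \le \ h(u_*).
\end{equation}
Choose $l\ge1$ with $u_*\in[\theta^{l+1},\theta^l]$. Let $j=l+1$ if $u_*$ lies in the part of this interval where $g$ is constant, and let $j=l$ otherwise. In both cases $g(\theta^j)\ge g(u_*)$ and $\theta^j-g(\theta^j)\le u_*-g(u_*)$. The first inequality gives $s(1-\theta^j)\le h(u_*)$. The second gives
\[
\theta-(1-s)\theta^j \ \ge \ \theta-u_*+g(u_*) \ = \ 2g(u_*).
\]
So both entries of the $j$th maximum in \eqref{eq:Phi} are at most $h(u_*)$, which proves \eqref{eq:reach}.

Let $(u_i)$ enumerate the rationals in $(u_*,\theta)$, so that $g(u_i)>\theta-u_i$. Apply Proposition \ref{prop:construction} with $k=1$, $\theta_i=\theta$ and
\[
B_i \ = \ \{V:h(u_i)\le(1-\theta)f(V)\}.
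\]
Let $X=X_0\cup Fe$, where $F\subset\R$ is a compact Ahlfors $s$-regular set and $Fe=\{xe:x\in F\}$. Then $X$ is compact and $\ubd X=\as X=s$. If $V\in B_i$, then $h(u_i)\le1-\theta$. Also $P_V(Fe)$ is similar to $F$ unless $V=e^\perp$. Hence, for almost every $V$,
\[
\varphi_{P_VX}(\theta) \ = \ \sup\big(\{(1-\theta)s\}\cup\{h(u_i):h(u_i)\le(1-\theta)f(V)\}\big).
\]
The numbers $h(u_i)$ are dense in $[(1-\theta)s,h(u_*)]$. By \eqref{eq:main} and \eqref{eq:reach}, this interval contains $(1-\theta)f(V)$ for almost every $V$. The supremum is therefore $(1-\theta)f(V)$, as required. \qed

\subsection{Attaining the upper bound at all parameters}

We prove Theorem \ref{thm:sharp}, first for $d=k+1$ and a given measurable set $B$. Let $g(v)=\psi(0)-\psi(\min\{v,1\})$. Since $F\subset\R$, the function $\psi$ is $1$-Lipschitz. By \eqref{eq:sub}, $g$ is admissible and $\bar g=h=\psi$ on $[0,1)$.

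Apply Proposition \ref{prop:construction} to all rational pairs $0<u_i\le\theta_i<1$ with $g(u_i)>k(\theta_i-u_i)$, taking $B_i=B$ for each. Let $X=X_0\cup Fe$. Then $\varphi_X=\psi$. Moreover $\varphi_{P_VX}\ge\psi$ for $V\ne e^\perp$, with equality for almost all $V\notin B$.

For almost all $V\in B$ and every rational $\theta\in(0,1)$, we have
\[
\varphi_{P_VX}(\theta) \ \ge \ \min\{\psi(u),k(1-\theta)\}
\]
for all rational $u\in(u(\theta),\theta]$. If $u(\theta)<\theta$, letting $u\downarrow u(\theta)$ gives $\varphi_{P_VX}(\theta)\ge\psi^*(\theta)$. If $u(\theta)=\theta$, the same bound follows from $\varphi_{P_VX}\ge\psi$. It extends to all $\theta$ by continuity, and Theorem \ref{thm:upper}(b) gives the reverse inequality.

If $d>k+1$, regard $X$ as a subset of $\R^{k+1}\subset\R^d$. For almost all $V\in G(d,k)$, the space $V^\perp\cap\R^{k+1}$ is a line. Let $W(V)$ be its orthogonal complement in $\R^{k+1}$. Then $P_V$ is injective on $W(V)$ and maps $P_{W(V)}X$ onto $P_VX$, so these two sets have the same spectrum. The distribution of $W(V)$ is invariant under the orthogonal group of $\R^{k+1}$, and so it is $\gamma_{k+1,k}$. The theorem therefore holds with the set $\{V:W(V)\in B\}$. \qed

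\begin{proof}[Proof of Corollary \ref{cor:bq}]
The bounds $k$ and $b/(1-\theta)$ hold for every $V$. If $b\le q(1-\theta)$, the third term is at least the second. Otherwise $u=(k\theta+q-b)/(k+q)$ lies in $(0,\theta)$ and satisfies $b-q(1-u)=k(\theta-u)$. Since $\varphi_X(u)\le q(1-u)$, Theorem \ref{thm:upper}(b) gives
\[
\varphi_{P_VX}(\theta) \ \le \ q(1-u) \ = \ \frac q{k+q}\big(k(1-\theta)+b\big).
\]
For sharpness, $\psi(\theta)=\min\{b,q(1-\theta)\}$ is $1$-Lipschitz and satisfies \eqref{eq:sub}. By \cite{R24} it equals $\varphi_F$ for a compact $F\subset\R$. In the two cases above we have $u(\theta)=\theta$ and $u(\theta)=u$, respectively, so $\psi^*(\theta)/(1-\theta)$ is the stated bound. Now apply Theorem \ref{thm:sharp}.
\end{proof}

\section{Prescribing the quasi-Assouad dimension: proof of Theorem \ref{thm:qa}}\label{sec:qa}

Here no direction may be discarded, but we are free to use parameters $\theta$ close to $1$. We therefore use deterministic bricks with two contraction rates, of the type introduced in \cite[Section 7]{FFK26}. To keep the set bounded, we place many bricks of the same size on a sparse subset of a square, all of whose projections are small.

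\subsection{Necessity}

Let $f(V)=\qad P_VX$. Then $\{f>t\}$ is the union of the sets $\{V:\as P_VX\ge t+1/m\}$ over rational $\theta\in(0,1)$ and $m\ge1$. It is a $G_{\delta\sigma}$ set by Section \ref{sec:meas}. So (1) holds if $\inf f>0$.

Suppose that $\inf f=0$. If $V\ne W$, then $X$ embeds linearly into $P_VX\times P_WX$, and hence $\ubd X\le f(V)+f(W)$. If the infimum were not attained, this would give $\ubd X=0$ and thus $f\equiv0$, a contradiction. So $f(V_0)=0$ for some $V_0$, and in particular $\ubd P_{V_0}X=0$.

Let $V,W\ne V_0$. Viewing the projections as linear functionals, we have $P_W=\alpha P_V+\beta P_{V_0}$ with $\alpha\ne0$. Given $\eps>0$ and small $r$, split $X$ into at most $r^{-\eps}$ pieces on each of which $P_{V_0}$ varies by at most $2r$. On each piece, $P_W$ is within $2|\beta|r$ of a translate of $\alpha P_V$. Hence
\[
N(P_WX;r^\theta,r) \ \le \ C_{\alpha,\beta}\,r^{-\eps}N(P_VX;r^\theta,r)
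\]
for every $\theta$. Thus $f(W)\le f(V)$, and (2) follows by symmetry.

\subsection{Lacunary sums}

Call $E\subset\R$ \emph{$(C,t)$-homogeneous} if $N(E;R,r)\le C(R/r)^t$ for all $0<r\le R$. This property is invariant under scaling.

\begin{lma}\label{lma:lac}
Let $0<t<1$, let $a_1,\dots,a_n\in\R$, and let $\Sigma=\{\sum_j\omega_ja_j:\omega\in\{0,1\}^n\}$.
\begin{enumerate}
\item Suppose that the $a_j$ are non-zero and $|a_{j+1}|\le2^{-1/t}|a_j|$ for all $j<n$. Then $\Sigma$ is $(C,t)$-homogeneous and the sums of distinct words differ by at least $|a_n|/C$, where $C=C(t)$.
\item Suppose that $a_j=\alpha\mu^j+\beta\nu^j$, where $0<\mu<\nu<2^{-1/t}$ and $(\alpha,\beta)\ne(0,0)$. Then $\Sigma$ is $(C,t)$-homogeneous and an interval of length $\max\{|\alpha|,|\beta|\}\mu^n$ contains the sums of at most $C$ words, where $C=C(\mu,\nu,t)$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Since $2^{-1/t}<\frac12$, there is $c=c(t)>0$ such that words which first differ at position $j$ have sums at distance between $c|a_j|$ and $2|a_j|$. This gives the separation. Words whose sums lie in a ball of radius $R$ agree at all $j$ with $|a_j|>2R/c$. Words which agree at all $j$ with $|a_j|>r/2$ have sums within $r$ of each other. At most $t\log_2(R/r)+O_t(1)$ indices satisfy $r/2<|a_j|\le2R/c$, and homogeneity follows.

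(2) Choose $\eta\in(0,1)$ with $\frac{1+\eta}{1-\eta}\nu\le2^{-1/t}$. Delete the indices $j$ for which the ratio of $|\alpha|\mu^j$ to $|\beta|\nu^j$ lies in $[\eta,1/\eta]$. Their number is bounded in terms of $\mu/\nu$ and $\eta$. Put $m_j=\max\{|\alpha|\mu^j,|\beta|\nu^j\}$. Then $m_{j+1}\le\nu m_j$, and every remaining index satisfies
\[
(1-\eta)m_j \ \le \ |a_j| \ \le \ (1+\eta)m_j.
\]
So (1) applies to the remaining sequence, whose terms have modulus at least $(1-\eta)\max\{|\alpha|,|\beta|\}\mu^n$. Summing over the boundedly many choices of the deleted digits proves (2).
\end{proof}

\subsection{Construction of a block}

\begin{lma}\label{lma:qblock}
Let $0<t'<t<1$ and let $q\ge3$ be an integer with $2/q\le t'$. There are $\theta\in(0,1)$ and $C\ge1$, depending only on $t',t,q$, with the following property. For every non-empty compact $K\subset G(2,1)$ and $\sigma>0$, there are arbitrarily small $r>0$ for which some finite $Z\subset B(0,1)$ satisfies:
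\begin{enumerate}
\item $N(P_VZ;r^\theta,r)\ge C^{-1}r^{-(1-\theta)t'}$ for all $V\in K$,
\item $P_VZ$ is $(C,t)$-homogeneous for all $V$,
\item $P_VZ$ is $(C,2/q)$-homogeneous if $\dist(V,K)\ge\sigma$,
\item $N_\rho(P_VZ)\le C\rho^{-2/q}$ for all $V$ and $0<\rho\le1$.
\end{enumerate}
\end{lma}

\begin{proof}
Implied constants in this proof depend only on $t',t,q$. Let $\mu=2^{-q}$ and $\nu=2^{-1/t'}$, so that $\mu<\nu<2^{-1/t}$. Let $n$ be large, depending also on $\sigma$, and put
\[
n'=3qn,\qquad L=\mu^{2n'},\qquad R=L\mu^n,\qquad r=R\nu^n.
\]
Then $R=r^\theta$, where $\theta\in(0,1)$ does not depend on $n$. Since $2^{n'}=\mu^{-3n}$, we can choose a $\mu^{2n}$-dense family $(W_\xi)$ in $K$ indexed by $\xi\in\{0,1\}^{n'}$. Let $w_\xi\in W_\xi$ and $\nn_\xi\in W_\xi^\perp$ be unit vectors, and define
\[
y_\xi \ = \ \sum_{j=1}^{n'}\xi_j(\mu^j,\mu^{2j}),\qquad
Z^\xi \ = \ \biggl\{\sum_{j=1}^n\omega_j(L\mu^j\nn_\xi+R\nu^jw_\xi):\omega\in\{0,1\}^n\biggr\}.
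\]
Then $Z^\xi\subset B(0,2L)$, and $Z=\bigcup_\xi(y_\xi+Z^\xi)$ lies in $B(0,1)$.

Fix $V$. The set $P_VZ^\xi$ consists of the sums formed from $a_j=\alpha\mu^j+\beta\nu^j$, where
\[
|\alpha|=L\delta,\qquad|\beta|=R\sqrt{1-\delta^2},\qquad\delta=\dist(V,W_\xi).
\]
By Lemma \ref{lma:lac}(2), it is $(O(1),t)$-homogeneous. If $\delta\ge\sigma$, then for all $j\le n$
\[
\frac{|\beta|\nu^j}{|\alpha|\mu^j} \ \le \ \frac{\nu^n}\sigma \ \le \ \frac13.
\]
In that case $|a_{j+1}|\le2\mu|a_j|\le2^{-q/2}|a_j|$, and $P_VZ^\xi$ is $(O(1),2/q)$-homogeneous by Lemma \ref{lma:lac}(1).

Next apply Lemma \ref{lma:lac}(2), with $(\mu^2,\mu,2/q)$ in place of $(\mu,\nu,t)$, to the points $P_Vy_\xi$. They form an $(O(1),2/q)$-homogeneous set, and an interval of length $L$ contains $P_Vy_\xi$ for $\lesssim1$ words $\xi$. The first fact gives
\begin{equation}\label{eq:coarse}
N(P_VZ;\rho',\rho) \ \lesssim \ (\rho'/\rho)^{2/q},\qquad L\le\rho\le\rho'.
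\end{equation}
The second shows that a ball of radius at most $L$ meets $\lesssim1$ of the projected bricks. So for $\rho\le\rho'\le L$ the estimates for a single brick also hold for $P_VZ$. For $\rho<L<\rho'$ we cover in two steps, through the scale $L$. This proves (2) and (3). Part (4) follows from \eqref{eq:coarse} if $\rho\ge L$, and from $\#Z\le2^{n'+n}\le L^{-2/q}$ if $\rho<L$.

Finally, if $V\in K$, choose $\xi$ with $\delta\le\mu^{2n}$. Then $|\beta|\ge R/2$ and $|\alpha|\le R\mu^n$, so $a_j=\beta\nu^j(1+O(\mu^n))$. For large $n$, Lemma \ref{lma:lac}(1) applies. Thus $P_VZ^\xi$ consists of $2^n=(R/r)^{t'}$ points which are $\gtrsim r$ separated and lie in an interval of length $\lesssim R$. This proves (1).
\end{proof}

\subsection{Sufficiency}

A function of type (2) in Theorem \ref{thm:qa} is realised by a point or by a compact Ahlfors regular subset of $V_0^\perp$. Let $f$ be of type (1), and put $s=\inf f$. For each pair of rationals $s<t'<t<1$, write $\{f>t\}$ as a countable union of $G_\delta$ sets. We obtain countably many triples $(G_i,t_i',t_i)$, indexed by positive integers, such that each $G_i$ is a non-empty $G_\delta$ set, $f>t_i$ on $G_i$, and
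\begin{equation}\label{eq:fsup}
f(V) \ = \ \sup\big(\{s\}\cup\{t_i':V\in G_i\}\big).
\end{equation}
Choose integers $q_i\ge\max\{3,i,2/s\}$, and let $\theta_i$ and $C_i$ be given by Lemma \ref{lma:qblock} for $(t_i',t_i,q_i)$.

To each $i$ we attach a countable indexed family of pairs $(K,\sigma)$. Write $G_i=\bigcap_lU_l$ with $U_1\supset U_2\supset\cdots$ open. For each $l$ with $U_l=G(2,1)$, include the pair $(G(2,1),1)$. For every other $l$, include the pairs
\[
\big(\{V:2^{-j-1}\le\dist(V,U_l^c)\le2^{-j}\},\ 2^{-j-2}\big),\qquad j\ge0,
\]
whose first entry is non-empty. For a given $l$ the sets $K$ cover $U_l$. A given $V$ satisfies $\dist(V,K)<\sigma$ for only finitely many of these pairs, and for none if $V\notin U_l$. Consequently each $V\in G_i$ lies in $K$ for infinitely many members of the family, while each $V\notin G_i$ satisfies $\dist(V,K)\ge\sigma$ for all but finitely many.

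Enumerate the members of all these families as $(K_m,\sigma_m)$, and let $i(m)$ be the corresponding index. Choose $0<\lambda_m\le2^{-m}$ with $C_{i(m)}\le\lambda_m^{-1/m}$. Then let $Z_m$ be a set given by Lemma \ref{lma:qblock} for these data, at a scale $r_m\le\lambda_m^m$. With $F\subset\R$ compact and Ahlfors $s$-regular, define the compact sets
\[
X_0 \ = \ \{0\}\cup\bigcup_m\lambda_mZ_m,\qquad X \ = \ X_0\cup(F\times\{0\})\cup(\{0\}\times F).
\]
If there are no triples, then $X_0=\{0\}$. For every $V$ we have $\qad P_VX=\max\{s,\qad P_VX_0\}$.

Suppose that $V\in G_i$. For infinitely many $m$ we have $i(m)=i$ and $V\in K_m$. An interval of radius $r_m$ is covered by $\lesssim\lambda_m^{-1}$ intervals of radius $\lambda_mr_m$, with an absolute constant. So Lemma \ref{lma:qblock}(1) gives, for these $m$,
\[
N(P_VX_0;r_m^{\theta_i},r_m) \ \gtrsim \ \lambda_mN(P_VZ_m;r_m^{\theta_i},r_m) \ \ge \ C_i^{-1}r_m^{1/m-(1-\theta_i)t_i'}.
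\]
Hence $\qad P_VX_0\ge t_i'$. By \eqref{eq:fsup}, $\qad P_VX\ge f(V)$ for all $V$.

For the reverse inequality, fix $V$ and $\theta\in(0,1)$. We claim that, for all large $m$,
\[
N(P_V(\lambda_mZ_m);\rho^\theta,\rho) \ \le \ C_{i(m)}\,\rho^{-(1-\theta)f(V)},\qquad0<\rho<1.
\]
If $2/q_{i(m)}\le(1-\theta)s$, this follows from Lemma \ref{lma:qblock}(4). That leaves only finitely many values of $i=i(m)$. If $V\in G_i$, we use Lemma \ref{lma:qblock}(2) and $t_i<f(V)$. If $V\notin G_i$, then Lemma \ref{lma:qblock}(3) applies to all but finitely many $m$ with $i(m)=i$, and $2/q_i\le s\le f(V)$. This proves the claim. Lemma \ref{lma:glue} now gives $\as P_VX_0\le f(V)$. Since $\theta$ was arbitrary, $\qad P_VX\le f(V)$, and Theorem \ref{thm:qa} is proved. \qed

\end{document}
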